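\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Bound states in soft quantum waveguides:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exner showed that a two-dimensional Schr\"odinger operator with an attractive potential channel along an asymptotically straight curve has a bound state whenever a certain integral is positive. We give a short proof of this theorem in which each of the three main estimates is obtained by completing a square. It needs no derivatives of the curvature. By a separate elementary argument we then show that the integral condition can be dropped: every such channel which is not straight has a bound state.

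\medskip\noindent
{\it Keywords}: soft waveguides, Schr\"odinger operators, discrete spectrum, variational method, tube inequality
\end{abstract}

\section{Introduction}

A quantum particle guided along an infinite planar curve can be trapped by a bend. For a strip with Dirichlet walls this was found by Exner and \v{S}eba \cite{ES89}, and Goldstone and Jaffe \cite{GJ92} showed that the strip need not be thin. For an attractive $\delta$ interaction supported by the curve the effect was established by Exner and Ichinose \cite{EI01}. Both models are surveyed in \cite{EK15}.

Between these two extremes lies the \emph{soft waveguide} of \cite{Ex20}, in which the guiding is done by a bounded potential of a fixed transverse profile. The main result of that paper, its Theorem~7.1, says that the discrete spectrum is nonempty if an explicit fourfold integral is positive. The proof first locates the essential spectrum, using Neumann bracketing and the effective potential of a curved strip. It then passes to the Birman--Schwinger operator, decomposes the straight version of that operator into a direct integral, and estimates the effect of a mollifier in the Fourier representation.

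Later existence proofs are variational and concern special situations. Kondej, Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z} \cite{KKK21} treated a circular arc continued by two halflines. Exner and Vugalter \cite{EV24} treated a class of curves straight outside a compact, assuming that the profile is even or that the curve bounds a convex region. Both papers admit sign-changing profiles, but neither covers the geometries allowed in \cite{Ex20}.

Our first aim is a short proof of Exner's criterion, stated here as Theorem~\ref{thm:criterion}. We keep his idea of transplanting the mollified transverse ground state to the curved strip, but we use it to write down a trial function for the Hamiltonian itself. One completed square then takes the place of the Birman--Schwinger principle, being in fact the variational content of that principle. A second one replaces the whole analysis of the straight guide, and a third gives the necessary bound on the essential spectrum. Our second aim is Theorem~\ref{thm:all}, according to which every bent guide binds. This answers the question with which the concluding section of \cite{Ex20} opens; we are not aware of an earlier answer in this generality.

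The assumptions are collected in Section~\ref{s:problem}. Sections~\ref{s:ess} and \ref{s:exist} contain the complete proof of the criterion. The integral condition is removed in Section~\ref{s:all}, on which the preceding sections do not depend, and we close with a few remarks.

\section{Statement of the problem}\label{s:problem}

Let $\Gamma:\R\to\R^2$ be a curve without self-intersections, parametrized by arc length. We denote its tangent by $T=\dot\Gamma$, its normal by $N=(-\dot\Gamma_2,\dot\Gamma_1)$, and its signed curvature by $\gamma$, so that $\dot T=-\gamma N$ and $\dot N=\gamma T$. The parallel coordinates and their Jacobian are
\[
 x(s,u)=\Gamma(s)+uN(s),\qquad J(s,u)=1+u\gamma(s).
\]
For a fixed $a>0$ we put $\Omega^a_0=\R\times(-a,a)$ and $\Omega^a=\{x:\ \mathrm{dist}(x,\Gamma)<a\}$, and we assume that
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item $\Gamma$ is of class $C^2$;
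\item $\gamma(s)\to0$ as $|s|\to\infty$;
\item $|\Gamma(s)-\Gamma(s')|\to\infty$ as $|s-s'|\to\infty$;
\item $a\|\gamma\|_\infty<1$, and $x(\cdot,\cdot)$ maps $\Omega^a_0$ one-to-one onto $\Omega^a$;
\item $V\in L^\infty(\R)$ is nonnegative and nonzero, and vanishes outside $(-a,a)$.
\end{enumerate}
These are the hypotheses of \cite{Ex20}, except that (b) is weaker: there $\gamma$ either has compact support or tends to zero together with two derivatives. The injectivity in (d) is used in \cite{Ex20} to define the potential; following \cite{KKK21}, we list it explicitly. The Hamiltonian is
\[
 H=-\Delta-\tilde V,\qquad D(H)=H^2(\R^2),
\]
where $\tilde V(x(s,u))=V(u)$ on $\Omega^a$ and $\tilde V=0$ elsewhere.

The transverse operator $-\partial_u^2-V$ on $L^2(\R)$ has a negative lowest eigenvalue $\epsilon_0=-\kappa^2$, $\kappa>0$, with a positive eigenfunction $\phi$. We have $\phi''=(\kappa^2-V)\phi$, or equivalently $\phi=\frac1{2\kappa}\,\ee^{-\kappa|\cdot|}*(V\phi)$. The latter form shows that $|\phi'|\le\kappa\phi$ and
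\begin{equation}\label{tails}
 \phi(u)=c_\pm\ee^{\mp\kappa u}\quad\text{for }\pm u\ge a,\qquad
 c_\pm=\frac1{2\kappa}\int_{-a}^a\ee^{\pm\kappa u}V(u)\phi(u)\,\D u .
\end{equation}
It is enough to work with real functions. The quadratic form of $H-\epsilon_0$ is
\[
 Q[\psi]=\EE[\psi]-\int_{\R^2}\tilde V\psi^2\,\D x,\qquad
 \EE[\psi]:=\|\nabla\psi\|^2+\kappa^2\|\psi\|^2,\qquad \psi\in H^1(\R^2).
\]

\section{The essential spectrum}\label{s:ess}

Only a lower bound on the essential spectrum is needed. It rests on the observation that far along the curve the parallel coordinates remain valid in a wide strip.

\begin{lemma}\label{l:wide}
For each $r>a$ there is an $n>0$ such that, whenever $|s|>n$ and $|u|<r$, we have $r|\gamma(s)|\le\frac12$ and $\Gamma(s)$ is the unique point of $\Gamma$ nearest to $x(s,u)$. In particular, $x(\cdot,\cdot)$ is injective on this set of parameters, and $\tilde V(x(s,u))=V(u)$ there.
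\end{lemma}

\begin{proof}
By (c) there is an $L>0$ such that $|\Gamma(s)-\Gamma(s')|\le2r$ implies $|s-s'|\le L$. By (b) we can choose $n$ so that $(r+L)|\gamma(\sigma)|\le\frac12$ for $|\sigma|>n-L$. Let $\Gamma(s')$ be a nearest point to $x=x(s,u)$; it exists by (c), and $|s-s'|\le L$. Both $s$ and $s'$ are critical points of $\sigma\mapsto\frac12|x-\Gamma(\sigma)|^2$. On $[s-L,s+L]$ the second derivative of this function is at least $1-(r+L)|\gamma(\sigma)|>0$, hence $s'=s$.
\end{proof}

\begin{proposition}\label{p:ess}
Under assumptions {\rm(a)--(e)} we have $\inf\sigma_{\rm ess}(H)\ge\epsilon_0$.
\end{proposition}

\begin{proof}
We use the classical Riccati substitution. Fix $r>a$ and take $n$ from the lemma. Put $\omega=\phi'/\phi$ on $[-a,a]$, and continue it linearly on both sides so that $\omega(\pm r)=0$. Since $\omega(\pm a)=\mp\kappa$, we have
\[
 |\omega|\le\kappa,\qquad \omega'+\omega^2\le\kappa^2-V+\frac{\kappa}{r-a}\qquad\text{a.e. on }(-r,r).
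\]
Let $\psi\in C_0^\infty(\R^2)$ and $|s|>n$, so that $|\gamma|/J\le1/r$. Expanding $(\partial_u\psi-\omega\psi)^2\ge0$ and integrating by parts, we get
\[
 \int_{-r}^r(\partial_u\psi)^2J\,\D u
 \ge-\int_{-r}^r\Big(\omega'+\omega^2+\frac{\omega\gamma}{J}\Big)\psi^2J\,\D u
 \ge\int_{-r}^r\Big(V-\kappa^2-\frac{2\kappa}{r-a}\Big)\psi^2J\,\D u .
\]
Let $W$ be the part of $\tilde V$ corresponding to $|s|\le n$. Integrating over $|s|>n$ and using $|\nabla\psi|\ge|\partial_u\psi|$, we find $H+W\ge\epsilon_0-\frac{2\kappa}{r-a}$. As $W$ is bounded and compactly supported, $\sigma_{\rm ess}(H+W)=\sigma_{\rm ess}(H)$ by Weyl's theorem \cite[Sec.~XIII.4]{RS78}. It remains to let $r\to\infty$.
\end{proof}

Consequently, $H$ has a discrete eigenvalue below $\epsilon_0$ as soon as $Q$ takes a negative value.

\section{Existence of bound states}\label{s:exist}

Let $G=(-\Delta+\kappa^2)^{-1}$. Its integral kernel is $\frac1{2\pi}K_0(\kappa|x-x'|)$, where $K_0$ is the Macdonald function. The criterion involves the following function on $\Omega^a_0\times\Omega^a_0$:
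\begin{align*}
 \CC(s,u;s',u')=\frac1{2\pi}\,\phi(u)V(u)\Big[&J(s,u)^{1/2}K_0\big(\kappa|x(s,u)-x(s',u')|\big)J(s',u')^{1/2}\\
 &-K_0\big(\kappa\sqrt{(s-s')^2+(u-u')^2}\,\big)\Big]V(u')\phi(u').
\end{align*}

\begin{theorem}[{Exner \cite[Theorem~7.1]{Ex20}}]\label{thm:criterion}
Assume {\rm(a)--(e)}. Then $\sigma_{\rm disc}(H)\ne\emptyset$ provided that
\begin{equation}\label{condition}
 \int_{\Omega^a_0\times\Omega^a_0}\CC(s,u;s',u')\,\D s\,\D u\,\D s'\,\D u'>0 .
\end{equation}
\end{theorem}

\noindent The integral is taken in the Lebesgue sense, and the value $+\infty$ is allowed.

\begin{proof}
Let $\chi(s)=\max\{0,1-|s|/n\}$. For the straight guide put $\psi_0(s,u)=\chi(s)\phi(u)$ and $f_0=V\psi_0$, both regarded as functions on $\R^2$. For the bent guide put $\psi(x(s,u))=J^{-1/2}\psi_0(s,u)$ on $\Omega^a$, $\psi=0$ elsewhere, and $f=\tilde V\psi$. A change of variables gives
\begin{equation}\label{change}
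 (f,\psi)=(f_0,\psi_0)=:A,\qquad
 (f,Gf)-(f_0,Gf_0)=\int\chi(s)\chi(s')\,\CC=:I_n .
\end{equation}

Our trial function is $w=Gf\in H^2(\R^2)$. It satisfies $\EE[w]=(f,w)=(f,Gf)$, and therefore
\begin{equation}\label{bent}
 Q[w]\le Q[w]+\int_{\R^2}\tilde V(w-\psi)^2\,\D x=\EE[w]-2(f,w)+A=A-(f,Gf).
\end{equation}
For the straight guide, the equation for $\phi$ gives $\EE[\psi_0]=A+\|\chi'\|^2\|\phi\|^2$, and therefore
\begin{equation}\label{straight}
 0\le\EE[\psi_0-Gf_0]=\EE[\psi_0]-2A+(f_0,Gf_0)=\frac2n\,\|\phi\|^2-A+(f_0,Gf_0).
\end{equation}
Adding \eqref{bent} and \eqref{straight}, we obtain
\[
 Q[w]\le\frac2n\,\|\phi\|^2-I_n .
\]
As $n\to\infty$ we have $\chi\uparrow1$. By monotone convergence, applied to the positive and negative parts of $\CC$, the numbers $I_n$ tend to the integral in \eqref{condition}. Hence $Q[w]<0$ for large $n$, and Proposition~\ref{p:ess} completes the proof.
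\end{proof}

\section{Binding without the integral condition}\label{s:all}

For a straight line $\CC$ vanishes identically. The next result thus contains Theorem~\ref{thm:criterion}, even if the integral in \eqref{condition} is understood as an improper one.

\begin{theorem}\label{thm:all}
Assume {\rm(a)--(e)}. If $\Gamma$ is not a straight line, then $H$ has a discrete eigenvalue below $\epsilon_0$.
\end{theorem}

By (c) and the Jordan curve theorem, $\Gamma$ divides the plane into two regions. Let $d$ be the signed distance from $\Gamma$, positive on the side to which $N$ points. This function is $1$-Lipschitz, it equals $u$ on $\Omega^a$, and each point $x\in\R^2$ can be written as $x(s,d(x))$ for some $s$. Trial functions built from the distance to the curve appear in \cite{KKK21,EV24}; ours is a mollification of
\[
 \Phi(x):=\phi(d(x)).
\]
Two observations allow us to estimate its energy with no knowledge of the cut locus of $\Gamma$.

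The first is that the tails of $\phi$ are always symmetric about a point of the channel. Put $b=\frac1{2\kappa}\ln(c_+/c_-)$ and normalize $\phi$ by $c_+c_-=1$. Then \eqref{tails} and $V\ge0$ give
\begin{equation}\label{centre}
 |b|\le a,\qquad \phi(u)=\ee^{-\kappa|u-b|}\quad\text{for }|u|\ge a .
\end{equation}
We can therefore split the transverse energy density as
\begin{equation}\label{split}
 (\phi')^2+(\kappa^2-V)\phi^2=2\kappa^2\ee^{-2\kappa|u-b|}+m(u),
\end{equation}
where $m$ is bounded and vanishes outside $(-a,a)$. The left-hand side equals $\frac12(\phi^2)''$, so its integrals against $1$ and $u-b$ are zero. Hence
\begin{equation}\label{moments}
 \int m(u)\,\D u=-2\kappa,\qquad \int(u-b)\,m(u)\,\D u=0 .
\end{equation}
The natural axis of the guide is thus the parallel curve $P(s):=x(s,b)$. It satisfies $\dot P=jT$, where $j:=1+b\gamma$ lies between $1-a\|\gamma\|_\infty$ and $2$.

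The second observation is that a nonnegative function on $\R$ which vanishes at infinity is bounded by half of its total variation. Since $\min_s|x-P(s)|\le|d(x)-b|$, for $x$ not on the axis this gives
\begin{equation}\label{tube}
 \ee^{-2\kappa|d(x)-b|}\le\frac12\int_\R\big|\partial_s\ee^{-2\kappa|x-P(s)|}\big|\,\D s
 =\int_\R k_s\big(x-P(s)\big)\,j(s)\,\D s,
\end{equation}
where $k_s(y):=\kappa\,|T(s)\cdot y|\,|y|^{-1}\ee^{-2\kappa|y|}$. The function $k_s$ is even, and in polar coordinates one finds $\int_{\R^2}k_s\,\D y=\kappa^{-1}$. Estimate \eqref{tube} is a weighted form of the Hotelling--Naiman bound on the volume of a tube \cite{Ho39,Na86}, and its derivation is a variant of the upcrossing argument of Johnstone and Siegmund \cite{JS89}.

\begin{lemma}\label{l:zero}
Let $\eta_\delta(x)=(1+\delta^2|x|^2)^{-1}$. Then $\eta_\delta\Phi\in H^1(\R^2)$ and $\limsup_{\delta\to0}Q[\eta_\delta\Phi]\le0$.
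\end{lemma}

\begin{proof}
The first claim holds because $\Phi$ is bounded and Lipschitz. Let $0<\delta\le\kappa/2$ and write $\eta=\eta_\delta$, $\zeta=\eta^2$. Below, $C$ denotes constants independent of $\delta$. Differentiation shows that $|\nabla\zeta|\le2\delta\zeta$ and $|D^2\zeta|+|\eta\Delta\eta|\le C\delta^2\zeta$. It follows that $\zeta(p+y)\le\ee^{2\delta|y|}\zeta(p)$ and
\begin{equation}\label{taylor}
 |\zeta(p+y)-\zeta(p)-y\cdot\nabla\zeta(p)|\le C\delta^2|y|^2\ee^{\kappa|y|}\,\zeta(p).
\end{equation}
We measure all errors in terms of the weighted length $\ell:=\int_\R\zeta(P)\,j\,\D s$. For $r$ and $n$ as in Lemma~\ref{l:wide},
\[
 \frac{\pi}{\delta^2}=\int_{\R^2}\zeta\,\D x\ge\int_{|s|>n}\int_{-r}^r\zeta(x(s,u))\,J\,\D u\,\D s
 \ge2r\,\ee^{-4\delta r}\int_{|s|>n}\zeta(P)\,\D s .
\]
Thus $\delta^2\ell\le4n\delta^2+\pi\ee^{4\delta r}/r$. Since $r$ is arbitrary, $\delta^2\ell\to0$ as $\delta\to0$, and it suffices to prove that $Q[\eta\Phi]\le C\delta^2\ell$.

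Integration by parts, together with $|\nabla\Phi|\le|\phi'(d)|$ and \eqref{split}, gives
\begin{equation}\label{three}
 Q[\eta\Phi]\le2\kappa^2\int_{\R^2}\zeta\,\ee^{-2\kappa|d-b|}\,\D x+\int_{\Omega^a}\zeta\,m(d)\,\D x-\int_{\R^2}\Phi^2\eta\Delta\eta\,\D x .
\end{equation}
In the first integral we use \eqref{tube} and \eqref{taylor}. The linear Taylor term drops out because $k_s$ is even, so
\begin{equation}\label{first}
 \int_{\R^2}\zeta\,\ee^{-2\kappa|d-b|}\,\D x\le\int_\R\int_{\R^2}k_s(y)\,\zeta(P(s)+y)\,\D y\;j(s)\,\D s\le(\kappa^{-1}+C\delta^2)\,\ell .
\end{equation}
Since $\Phi^2\le C\ee^{-2\kappa|d-b|}$, this also shows that the third integral in \eqref{three} is $\OO(\delta^2\ell)$. In the second one we write $x(s,u)=P+(u-b)N$ and $J=j+(u-b)\gamma$. By \eqref{taylor} and \eqref{moments},
\begin{equation}\label{second}
 \int_{\Omega^a}\zeta\,m(d)\,\D x=-2\kappa\ell+\int(u-b)^2m(u)\,\D u\int_\R\gamma N\cdot\nabla\zeta(P)\,\D s+\OO(\delta^2\ell).
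\end{equation}
As $\gamma N=-\dot T$, one more integration by parts turns the last integral into
\[
 \int_\R T\cdot D^2\zeta(P)\,T\;j\,\D s=\OO(\delta^2\ell).
\]
When \eqref{first} and \eqref{second} are inserted into \eqref{three}, the terms $\pm2\kappa\ell$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We deform the trial function in the bent region, as in \cite{GJ92} and \cite{EV24}. The continuous function $\gamma(s)\phi'(u)$ does not vanish identically on $\Omega^a_0$, so there is a $g\in C_0^\infty(\Omega^a_0)$ with $B:=\int\gamma\phi'g\,\D s\,\D u>0$. We regard $g$ as a compactly supported $C^1$ function on $\Omega^a$. For the bilinear form associated with $Q$, integration by parts in $u$ gives
\[
 \lim_{\delta\to0}Q(\eta_\delta\Phi,g)=\int_{\Omega^a_0}\big(\phi'\,\partial_ug+(\kappa^2-V)\phi g\big)J\,\D s\,\D u=-B .
\]
By Lemma~\ref{l:zero}, $\limsup_{\delta\to0}Q[\eta_\delta\Phi+tg]\le-2tB+t^2Q[g]$, which is negative for small $t>0$. The claim now follows from Proposition~\ref{p:ess}.
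\end{proof}

\section{Concluding remarks}

We end with three comments on the scope of the arguments.
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item The curvature is never differentiated, because the longitudinal kinetic energy is simply discarded in Proposition~\ref{p:ess}. For this reason the $C^4$ hypothesis which \cite{Ex20} imposes on curvatures of noncompact support is not needed. No rate of decay of $\gamma$ is required either.
\item The sign of $V$ enters the two theorems differently. In \eqref{bent} it makes the added square nonnegative. In Section~\ref{s:all} it places the centre $b$ inside the channel, where the parallel curve is regular. We make no claim about sign-changing profiles, for which we refer to \cite{KKK21,EV24}.
\item Estimate \eqref{tube} uses the fact that the curve has two ends at infinity, and the step $\delta^2\ell\to0$ uses the area growth of the plane. It would be interesting to know whether a similar argument applies to soft tubes in three dimensions.
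\end{enumerate}

\begin{thebibliography}{KKK21}
\setlength{\itemsep}{2pt}

\bibitem[Ex20]{Ex20}
P.~Exner: Spectral properties of soft quantum waveguides, \emph{J. Phys. A: Math. Theor.} \textbf{53} (2020), 355302; \texttt{arXiv:2006.15071}.

\bibitem[EI01]{EI01}
P.~Exner, T.~Ichinose: Geometrically induced spectrum in curved leaky wires, \emph{J. Phys. A: Math. Gen.} \textbf{34} (2001), 1439--1450.

\bibitem[EK15]{EK15}
P.~Exner, H.~Kova\v{r}\'{\i}k: \emph{Quantum Waveguides}, Springer, 2015.

\bibitem[E\v{S}89]{ES89}
P.~Exner, P.~\v{S}eba: Bound states in curved quantum waveguides, \emph{J. Math. Phys.} \textbf{30} (1989), 2574--2580.

\bibitem[EV24]{EV24}
P.~Exner, S.~Vugalter: Bound states in bent soft waveguides, \emph{J. Spectr. Theory} \textbf{14} (2024), 427--457; \texttt{arXiv:2304.14776}.

\bibitem[GJ92]{GJ92}
J.~Goldstone, R.L.~Jaffe: Bound states in twisting tubes, \emph{Phys. Rev. B} \textbf{45} (1992), 14100--14107.

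\bibitem[Ho39]{Ho39}
H.~Hotelling: Tubes and spheres in $n$-spaces, and a class of statistical problems, \emph{Amer. J. Math.} \textbf{61} (1939), 440--460.

\bibitem[JS89]{JS89}
I.~Johnstone, D.~Siegmund: On Hotelling's formula for the volume of tubes and Naiman's inequality, \emph{Ann. Statist.} \textbf{17} (1989), 184--194.

\bibitem[KKK21]{KKK21}
S.~Kondej, D.~Krej\v{c}i\v{r}\'{\i}k, J.~K\v{r}\'{\i}\v{z}: Soft quantum waveguides with an explicit cut locus, \emph{J. Phys. A: Math. Theor.} \textbf{54} (2021), 30LT01; \texttt{arXiv:2007.10946}.

\bibitem[Na86]{Na86}
D.Q.~Naiman: Conservative confidence bands in curvilinear regression, \emph{Ann. Statist.} \textbf{14} (1986), 896--906.

\bibitem[RS78]{RS78}
M.~Reed, B.~Simon: \emph{Methods of Modern Mathematical Physics, IV. Analysis of Operators}, Academic Press, New York 1978.

\end{thebibliography}
\end{document}
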